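\documentclass[10pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\VV}{\mathcal{V}_3}
\newcommand{\equivaut}[1]{\underset{#1}{\sim}}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\title{Orbital functions from heat kernels: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Boulanger's theorem comparing the orbital function of a
Kleinian group with the heat kernel of its quotient, and we extend it off the diagonal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a Kleinian group, that is, a discrete torsion free group of
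orientation preserving isometries of the hyperbolic space $\HH^3$. We write
$M_\Gamma$ for the quotient manifold and $p_\Gamma$ for its heat kernel. The
\textbf{orbital function} of $\Gamma$ is
$$ N_\Gamma(x,y,\rho) := \sharp \{ \gamma \in \Gamma \ , \ d(x,\gamma y) \le \rho \} \ , $$
where $x,y \in \HH^3$ and $\rho>0$. It is to be compared with the volume of a ball
of radius $\rho$,
$$ \VV(\rho) = 4\pi \int_0^\rho \sinh^2 r \, dr
   \equivaut{\rho \to \infty} \frac{\pi}{2} \, e^{2\rho} \ . $$

The spectral study of orbital functions began with Delsarte \cite{Del}, Huber
\cite{Hub} and Selberg \cite{Sel}. Lax and Phillips \cite{LP} and Patterson
\cite{Pat} carried it over to geometrically finite groups. By dynamical methods,
Roblin \cite{Rob} treated the groups with a finite Bowen-Margulis-Sullivan measure.
When this measure is infinite, asymptotics were obtained for Abelian covers by
Epstein \cite{Eps} and by Pollicott and Sharp \cite{PS}. Boulanger brought the heat
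kernel into the infinite measure problem in \cite{B1}, and then proved the following
result in \cite{B2}.

\begin{theorem}[main theorem]
\label{maintheo}
Let $\Gamma$ be a Kleinian group. Suppose that, for some $x_0,y_0 \in \HH^3$ and
some $\alpha \ge 0$, the bound $p_\Gamma(x_0,y_0,t) \ge t^{-\alpha}$ holds for all
large $t$. Then every $x \in \HH^3$ satisfies
$$ N_\Gamma(x,x,\rho) \equivaut{\rho \to \infty}
   p_\Gamma \left( x,x,\frac{\rho}{2} \right) \VV(\rho) \ . $$
\end{theorem}

With the heat kernel bounds of \cite{B1}, it gives the order of growth of
$N_\Gamma$ for degenerate Kleinian groups whose quotient has positive injectivity
radius.

The purpose of this article is to give a short proof of Theorem \ref{maintheo}. The
only earlier proof we know is that of \cite{B2}, and we keep its general plan. One
averages over the base points, compares the two sides frequency by frequency, and
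discards the high frequencies thanks to the lower bound. The average is then removed
as in Eskin and McMullen \cite{EM}. We replace the three technical parts of
\cite{B2}.

\begin{itemize}
\item In \cite{B2}, heat kernels at different points are compared \emph{at the same
time}. This takes a truncation of the sum over $\Gamma$, a tail estimate and a
connectedness argument. We let the time move with the points. The comparison then
holds term by term, at any distance (Lemma \ref{lemshift}).

\item In \cite{B2}, the spectral expansion of the orbital function comes from an
exhaustion of $M_\Gamma$ by bounded domains, their Dirichlet eigenfunctions, the
convergence of their heat kernels and Delsarte's mean value formula. We use none of
these. The heat kernel is a Laplace transform of the orbit in the variable $r^2$,
where $r$ is the distance, so it determines the orbital function. The expansion is
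thereby reduced to one Gaussian integral (Proposition \ref{propcount}).

\item In \cite{B2}, the Selberg transform is studied in three steps, in any
dimension. We use its closed form in dimension $3$ near $0$, and one monotonicity
property for all the other frequencies (Lemma \ref{lemtransform}).
\end{itemize}

These tools have classical models. Lemma \ref{lemshift} is a parabolic Harnack
inequality of the type of Li and Yau \cite{LY}. Proposition \ref{propcount} is a
form of Selberg's pre-trace formula (compare \cite{Sel,LP,Pat}), and it is a familiar
principle that heat kernels suffice as test functions in such formulas. We prove all
three statements directly. Besides the spectral theorem, we quote only the standard
facts on heat kernels listed in Subsection \ref{subsecfacts}, which \cite{B2} uses
as well.

The proof needs less than a polynomial lower bound. It only uses that, for some
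$x_0,y_0 \in \HH^3$,
\begin{equation}
\label{hyp}
 e^{-a\sqrt t} \underset{t \to \infty}{=} o \big( p_\Gamma(x_0,y_0,t) \big)
 \quad \text{for every } a>0 \ .
\end{equation}
A few more lines, given in the appendix, remove the restriction to the diagonal.

\begin{theorem}[off-diagonal version]
\label{theooff}
If a Kleinian group $\Gamma$ satisfies \eqref{hyp}, then for all $x,y \in \HH^3$
$$ N_\Gamma(x,y,\rho) \equivaut{\rho \to \infty}
   p_\Gamma \left( x,y,\frac{\rho}{2} \right) \VV(\rho) \ . $$
\end{theorem}

\textbf{Conventions.} Functions on $M_\Gamma$ are identified with
$\Gamma$-invariant functions on $\HH^3$. The symbols $dy$ and $dz$ stand for the
hyperbolic volume, and $d\VV(r)$ for $4\pi \sinh^2 r \, dr$. We set
$\RR_+ = [0,\infty)$. The Laplace operator $\Delta$ is non negative.

\section{Definitions and outline of the argument}
\label{secoutline}

We first smooth both sides of Theorem \ref{maintheo} in the same way.

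\begin{definition}
A \textbf{density} is a bounded, measurable, compactly supported function
$f : \HH^3 \to \RR_+$ of integral $1$. We attach to it the averages
\begin{align*}
 N_f(\rho) & := \iint N_\Gamma(y,z,\rho) \, f(y) f(z) \, dy \, dz \ , \\
 p_f(t) & := \iint p_\Gamma(y,z,t) \, f(y) f(z) \, dy \, dz \ .
\end{align*}
\end{definition}

The main theorem will follow from its averaged version, in which the time is given
some room around $\rho/2$.

\begin{proposition}[averages comparison]
\label{propaverage}
Assume \eqref{hyp} and let $f$ be a density. When $\rho, t \to \infty$ with
$|t - \rho/2| \le 2$, we have
$$ N_f(\rho) \sim p_f(t) \, \VV(\rho) \ . $$
\end{proposition}

To prove it, we write both averages as integrals against a single positive measure.
For $\lambda \ge 0$, let $\sigma := \sqrt{1-\lambda}$, which lies in $[0,1]$ if
$\lambda \le 1$ and is imaginary otherwise. The \textbf{spherical function} and the
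\textbf{Selberg transform} of a ball are the real valued functions
$$ \varphi_\lambda(r) := \frac{1}{\sinh r} \int_0^r \cosh(\sigma u) \, du \ ,
   \qquad
   \nu_\rho(\lambda) := \frac{1}{\VV(\rho)} \int_0^\rho \varphi_\lambda \, d\VV \ , $$
with $\varphi_\lambda(0) := 1$. We shall use nothing about them beyond these
formulas. Note that $\varphi_0 = 1$ and $\nu_\rho(0) = 1$.

\begin{proposition}[counting formula]
\label{propcount}
For every density $f$ there is a finite positive measure $\mu$ on $\RR_+$ such that,
for all $t,\rho > 0$,
$$ p_f(t) = \int e^{-\lambda t} \, d\mu(\lambda)
   \qquad \text{and} \qquad
   \frac{N_f(\rho)}{\VV(\rho)} = \int \nu_\rho(\lambda) \, d\mu(\lambda) \ . $$
\end{proposition}

What is left is to compare the two integrands, which do not depend on $\Gamma$.

\begin{lemma}[transform estimate]
\label{lemtransform}
For every $\epsilon > 0$ there are $a, t_0 > 0$ such that, whenever $t \ge t_0$,
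$|t - \rho/2| \le 2$ and $\lambda \ge 0$,
$$ | \nu_\rho(\lambda) - e^{-\lambda t} | \le \epsilon \, e^{-\lambda t} + e^{-a \sqrt t} \ . $$
\end{lemma}

Section \ref{secheat} shows how to move the base points. Section \ref{secreduction}
reduces the main theorem to the last two statements, which are proved in Section
\ref{secspectral}.

\section{The heat kernel}
\label{secheat}

\subsection{Classical facts}
\label{subsecfacts}
Since $M_\Gamma$ is complete, $\Delta$ defines a non negative self-adjoint operator
on $L^2(M_\Gamma)$, and $p_\Gamma(\cdot,\cdot,t)$ is the integral kernel of
$e^{-t\Delta}$, see \cite{Gri}. It is the sum over $\Gamma$ of the heat kernel of
$\HH^3$, which is explicit \cite{DM,GN}:
\begin{equation}
\label{eqheat}
 p_\Gamma(x,y,t) = \sum_{\gamma \in \Gamma} p_3 \big( d(x,\gamma y),t \big) \ ,
 \qquad
 p_3(r,t) = \frac{1}{(4\pi t)^{3/2}} \, \frac{r}{\sinh r} \, e^{-t - \frac{r^2}{4t}} \ .
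\end{equation}
The first identity is the method of images. It expresses that a bounded solution of
the heat equation on $M_\Gamma$ lifts to a bounded solution on $\HH^3$, and that the
latter is determined by its initial value.

\subsection{Moving the base points}
Moving the base points costs the orbital function a shift of the radius. It costs the
heat kernel a shift of the time and a bounded factor.

\begin{lemma}[shift lemma]
\label{lemshift}
If $d(x,x') + d(y,y') \le D$, then for all $\rho > 0$ and $t \ge 1$
$$ N_\Gamma(x,y,\rho) \le N_\Gamma(x',y',\rho + D) \ ,
   \qquad
   p_\Gamma(x,y,t) \le e^{4D} \, p_\Gamma(x',y',t+D) \ . $$
\end{lemma}

\textbf{Proof.} For $\gamma \in \Gamma$, the distances $r = d(x,\gamma y)$ and
$r' = d(x',\gamma y')$ satisfy $r' \le r + D$. This gives the first inequality.
Since $0 \le \coth r - 1/r \le 1$, the function $p_3$ decreases in $r$, and for
$t \ge 1$
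$$ (\partial_r + \partial_t) \ln p_3
   = \left( \frac{r}{2t} - \frac12 \right)^2 - \frac54 - \frac{3}{2t}
     - \left( \coth r - \frac1r \right) \ge -4 \ . $$
Hence $p_3(r,t) \le e^{4D} p_3(r+D,t+D) \le e^{4D} p_3(r',t+D)$. Summing over
$\gamma$ gives the second inequality. \hfill $\blacksquare$

\section{Proof of Theorem \ref{maintheo}: reduction to two spectral statements}
\label{secreduction}

\textbf{Proof of (Proposition \ref{propaverage} $\Rightarrow$ Theorem
\ref{maintheo}).} The polynomial lower bound implies \eqref{hyp}. Fix $x \in \HH^3$
and $0 < \delta \le 1$, and let $f$ be the uniform density on the ball
$B(x,\delta/2)$. Averaging Lemma \ref{lemshift} with $D = \delta$ gives, for
$\rho, t \ge 2$,
\begin{gather*}
 N_f(\rho - \delta) \le N_\Gamma(x,x,\rho) \le N_f(\rho + \delta) \ , \\
 e^{-4\delta} \, p_f(t - \delta) \le p_\Gamma(x,x,t) \le e^{4\delta} \, p_f(t + \delta) \ .
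\end{gather*}
Therefore, for $\rho \ge 4$,
\begin{equation}
\label{eqsandwich}
 \frac{e^{-4\delta} \, N_f(\rho - \delta)}{p_f(\frac{\rho}{2} + \delta) \, \VV(\rho)}
 \le \frac{N_\Gamma(x,x,\rho)}{p_\Gamma(x,x,\frac{\rho}{2}) \, \VV(\rho)}
 \le \frac{e^{4\delta} \, N_f(\rho + \delta)}{p_f(\frac{\rho}{2} - \delta) \, \VV(\rho)} \ .
\end{equation}
In each outer term the time differs from half the radius by $3\delta/2 \le 2$, so
Proposition \ref{propaverage} applies. As
$\VV(\rho \pm \delta)/\VV(\rho) \to e^{\pm 2\delta}$, these terms tend to
$e^{-6\delta}$ and $e^{6\delta}$ when $\rho \to \infty$. Since $\delta$ is
arbitrarily small, the middle term tends to $1$. \hfill $\blacksquare$

\textbf{Proof of (Proposition \ref{propcount} and Lemma \ref{lemtransform}
$\Rightarrow$ Proposition \ref{propaverage}).} Let $\epsilon > 0$. Integrating the
transform estimate against $\mu$ gives, for $t \ge t_0$ and $|t - \rho/2| \le 2$,
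$$ \left| \frac{N_f(\rho)}{\VV(\rho)} - p_f(t) \right|
   \le \epsilon \, p_f(t) + \mu(\RR_+) \, e^{-a\sqrt t} \ . $$
Choose $D$ such that $d(x_0,y) + d(y_0,z) \le D$ for all $y,z$ in the support of
$f$. By Lemma \ref{lemshift}, we have $p_f(t) \ge e^{-4D} p_\Gamma(x_0,y_0,t-D)$ for
$t \ge D+1$. Thus \eqref{hyp} gives $e^{-a\sqrt t} \le e^{-a\sqrt{t-D}} = o(p_f(t))$,
and the right side above is at most $2\epsilon \, p_f(t)$ for large $t$.
\hfill $\blacksquare$

\section{Proof of the two spectral statements}
\label{secspectral}

For fixed $u$, the number $\cosh(u\sqrt{1-\lambda})$ decreases to $1$ as $\lambda$
goes from $0$ to $1$. For $\lambda > 1$ it is a cosine, and so lies in $[-1,1]$.
Integrating, we obtain
\begin{equation}
\label{eqmono}
 |\varphi_\lambda| \le \varphi_\eta
 \quad \text{and} \quad |\nu_\rho(\lambda)| \le \nu_\rho(\eta)
 \qquad \text{if } 0 \le \eta \le 1 \text{ and } \lambda \ge \eta \ .
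\end{equation}
In particular $|\varphi_\lambda| \le 1$ for all $\lambda \ge 0$.

\subsection{Proof of the counting formula}
Since $\Gamma$ acts properly, the function $F := \sum_{\gamma} f \circ \gamma$ is
bounded and compactly supported on $M_\Gamma$. Unfolding the integrals gives
$p_f(t) = \langle e^{-t\Delta} F, F \rangle_{L^2(M_\Gamma)}$. By the spectral
theorem, the first formula holds with $\mu$ the spectral measure of $F$, which is
positive and has mass $\|F\|_{L^2}^2$.

For the second formula, define a measure $n$ and a bounded function $h$ on $\RR_+$ by
\begin{align*}
 n(A) & := \iint \sharp \{ \gamma \in \Gamma \ , \ d(y,\gamma z) \in A \}
           \, f(y) f(z) \, dy \, dz \ , \\
 h(r) & := \int \varphi_\lambda(r) \, d\mu(\lambda) \ .
\end{align*}
It is enough to show that $dn = h \, d\VV$, since integrating this identity over
$[0,\rho]$ gives the formula.

An integration by parts and the Gaussian integral give, for all $\lambda \ge 0$,
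\begin{align*}
 \int_0^\infty p_3(r,t) \, \varphi_\lambda(r) \, d\VV(r)
 & = \frac{e^{-t}}{\sqrt{\pi t}} \int_0^\infty \frac{r}{2t} \, e^{-\frac{r^2}{4t}}
     \left( \int_0^r \cosh(\sigma u) \, du \right) dr \\
 & = \frac{e^{-t}}{\sqrt{\pi t}} \int_0^\infty e^{-\frac{r^2}{4t}} \cosh(\sigma r) \, dr
   = e^{(\sigma^2 - 1)t} = e^{-\lambda t} \ .
\end{align*}
We integrate this against $\mu$. Fubini's theorem applies because
$|\varphi_\lambda| \le 1$, and we get for all $t>0$
$$ \int p_3(r,t) \, h(r) \, d\VV(r) = p_f(t) = \int p_3(r,t) \, dn(r) \ , $$
where the second equality is the average of \eqref{eqheat}. Both integrals converge
absolutely, so $dm := p_3(\cdot,1) \, (dn - h \, d\VV)$ is a finite signed measure.
For $t = 1/(4k+1)$, the function $p_3(r,t)$ is a positive constant times
$e^{-kr^2} p_3(r,1)$. Hence
$$ \int e^{-kr^2} \, dm(r) = 0 \qquad \text{for } k = 0,1,2,\dots $$
In other words, the image of $m$ under the embedding $r \mapsto e^{-r^2}$ of $\RR_+$
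into $[0,1]$ vanishes on polynomials. By Weierstrass' approximation theorem, $m = 0$.
As $p_3 > 0$, we conclude that $dn = h \, d\VV$. \hfill $\blacksquare$

\subsection{Proof of the transform estimate}
Throughout, $t$ is large, $|t - \rho/2| \le 2$, and the implied constants are
absolute. If $\lambda \le 3/4$, then $1/2 \le \sigma \le 1$ and
\begin{align*}
 \VV(\rho) \, \nu_\rho(\lambda)
 & = \frac{2\pi}{\sigma} \int_0^\rho
     \Big( \cosh \big( (1+\sigma) r \big) - \cosh \big( (1-\sigma) r \big) \Big) \, dr \\
 & = \frac{\pi \, e^{(1+\sigma)\rho}}{\sigma(1+\sigma)} \, \big( 1 + O(e^{-\rho}) \big) \ .
\end{align*}
Divide by the same formula for $\lambda = 0$, and use
$\sigma = 1 - \lambda/2 + O(\lambda^2)$. This yields an absolute constant $C$ such
that, for $\lambda \le 3/4$,
$$ \big| \ln \big( \nu_\rho(\lambda) \, e^{\lambda t} \big) \big|
   \le C \, ( \lambda + \lambda^2 t + e^{-\rho} ) \ . $$

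Choose $a > 0$ with $4Ca^2 < \ln(1+\epsilon)$, and set $\eta := 2a/\sqrt t$. For
$\lambda \le \eta$ the right side is at most $4Ca^2 + o(1)$. So, once $t$ is large,
$$ | \nu_\rho(\lambda) - e^{-\lambda t} | \le \epsilon \, e^{-\lambda t}
   \qquad \text{for all } \lambda \le \eta \ . $$
For $\lambda \ge \eta$, we use \eqref{eqmono} and then this bound at $\eta$:
$$ | \nu_\rho(\lambda) - e^{-\lambda t} | \le \nu_\rho(\eta) + e^{-\eta t}
   \le (2+\epsilon) \, e^{-2a\sqrt t} \ , $$
which is at most $e^{-a\sqrt t}$ for large $t$. This proves Lemma
\ref{lemtransform}, and completes the proof of Theorem \ref{maintheo}.
\hfill $\blacksquare$

\appendix

\section{Leaving the diagonal}

\textbf{Proof of Theorem \ref{theooff}.} Fix $0 < \delta \le 1$, and let $f$ and $g$
be the uniform densities on $B(x,\delta/2)$ and $B(y,\delta/2)$. Let $N_{f,g}$ and
$p_{f,g}$ be the averages of $N_\Gamma$ and $p_\Gamma$ against $f$ in the first
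variable and $g$ in the second. Both kernels are symmetric, so
\begin{equation}
\label{eqpolar}
 2 N_{f,g} = 4 N_{\frac{f+g}{2}} - N_f - N_g \ ,
 \qquad
 2 p_{f,g} = 4 p_{\frac{f+g}{2}} - p_f - p_g \ .
\end{equation}
Let $w$ be one of the densities $f$, $g$, $\frac{f+g}{2}$, and let $D$ be twice the
diameter of the union of the two balls. The function $p_w$ is non increasing by
Proposition \ref{propcount}. With Lemma \ref{lemshift}, this gives for $t \ge D+1$
$$ p_w(t) \le p_w(t-D) \le e^{4D} \, p_{f,g}(t) \ . $$
By Proposition \ref{propaverage}, it follows that
$N_w(\rho)/\VV(\rho) - p_w(t) = o(p_{f,g}(t))$ when $\rho, t \to \infty$ with
$|t - \rho/2| \le 2$. In the same regime, \eqref{eqpolar} then gives
$$ N_{f,g}(\rho) \sim p_{f,g}(t) \, \VV(\rho) \ . $$
By Lemma \ref{lemshift}, the inequalities \eqref{eqsandwich} hold with $(x,y)$,
$N_{f,g}$, $p_{f,g}$ in place of $(x,x)$, $N_f$, $p_f$. Their outer terms again tend
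to $e^{-6\delta}$ and $e^{6\delta}$, and we let $\delta \to 0$.
\hfill $\blacksquare$

\end{document}
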